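\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\widetilde}

\title[Geometric triangulations of alternating knots]{Almost every alternating knot complement has infinitely many geometric triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

An ideal triangulation of a cusped hyperbolic 3-manifold is \emph{geometric} if its cells are convex ideal tetrahedra of positive volume in the complete metric. Dadd and Duan \cite{DD} showed that the figure eight knot complement has infinitely many geometric triangulations, and asked which other manifolds do. Futer, Hamilton and Hoffman \cite{FHH} conjectured that all of them do, and proved this after passing to a finite cover. Ge \cite{Ge} has recently proved that every cusped manifold has at least one.

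Knot complements are a difficult case of the conjecture. The construction in \cite{FHH} shrinks one cusp relative to the others, so it needs more than one cusp. The construction in \cite{DD} starts from an explicit triangulation of the whole manifold. We show that the conjecture nevertheless holds for almost every alternating knot.

The \emph{geometric Pachner graph} has the isotopy classes of geometric triangulations as vertices and Pachner 2-3 moves as edges. We write $\N^d$ for the infinite grid with vertex set $\{0,1,2,\dots\}^d$.

\begin{theorem}\label{thm:main}
Let $a_n$ be the number of prime alternating knots with at most $n$ crossings. There are constants $\delta>0$ and $r<1$ such that, for all large $n$, the following holds for all but at most $r^na_n$ of these knots. The knot complement has infinitely many geometric triangulations, and its geometric Pachner graph contains the grid $\N^{\lfloor\delta n\rfloor}$.
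\end{theorem}

We know of no earlier proof of the conjecture for even a positive proportion of alternating knots. The reason behind Theorem~\ref{thm:main} is that infinitely many geometric triangulations can be forced from inside a single ball. In the next theorem the link need not be alternating, and it may do anything outside the given balls.

\begin{theorem}\label{thm:tangle}
There is an alternating tangle $\tau$ with the following property. If a hyperbolic knot or link in $S^3$ contains $d\ge1$ disjoint copies of $\tau$, then the geometric Pachner graph of its complement contains $\N^d$.
\end{theorem}

Section~\ref{sec:seed} describes four tetrahedra that start an infinite sequence of geometric moves, and gives a criterion for them to occur in the canonical decomposition. Section~\ref{sec:tangle} builds $\tau$ so that the criterion holds whatever is attached to it. Theorem~\ref{thm:main} is proved in Section~\ref{sec:count}. We do not settle the full conjecture, and the size of $\tau$ and the constants $\delta$ and $r$ are not effective.

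\subsection{Sources of the ideas}
The repeated move in Lemma~\ref{lem:seed} is that of Dadd and Duan, viewed from the cusp as in \cite{FHH}. That gluing by a high power of a pseudo-Anosov map produces the geometry of the mapping torus is a familiar principle; see for instance \cite{NS}. The counting argument follows Kesten's proof of his pattern theorem \cite{Kesten}. Chapman \cite{Chapman} proved a pattern theorem for alternating knot types for patterns without interior flypes. Our tangle does admit flypes, so we give a separate argument.

\section{Background}

\subsection{Geometric moves}
Write $[x,y,z]$ for the ideal tetrahedron in upper half-space with vertices $\infty,x,y,z$. Suppose that $[x,y,z]$ and $[x,y,w]$ are adjacent lifts of distinct tetrahedra of a geometric triangulation. Their union has three dihedral angles along the common face. These are the angle of the quadrilateral $xzyw$ at $x$, its angle at $y$, and the sum of its angles at $z$ and $w$. If all three are less than $\pi$, the union is a convex bipyramid and the 2-3 move across the common face is geometric. The move produces $[x,z,w]$, $[y,z,w]$ and the tetrahedron with vertices $x,y,z,w$.

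In a hyperbolic link complement, choose the cusp neighbourhoods on whose boundaries all meridians have length $1$. The \emph{canonical decomposition} will mean the Epstein--Penner decomposition \cite{EP} for the resulting horoballs. Four horoballs with non-coplanar centres span one of its cells whenever some point is equidistant from these four and strictly further from all the others.

\begin{theorem}[{Ge \cite[Theorem 1.2 and Section 4]{Ge}}]\label{thm:ge}
Every Epstein--Penner decomposition of a cusped hyperbolic 3-manifold can be subdivided, without new vertices, into a geometric triangulation.
\end{theorem}

Cells that are already tetrahedra are unchanged by such a subdivision.

\subsection{Kleinian groups}
Let $\Sigma$ be the four-punctured sphere obtained from $\R^2\setminus\Z^2$ by dividing by the half-turns about the points of $\Z^2$, and put $\Pi=\pi_1\Sigma$. A representation of $\Pi$ in $\mathrm{PSL}_2\mathbb{C}$ is \emph{Kleinian} if it is discrete and faithful and sends loops around punctures to parabolics. We write $\ell_\rho$ for length in the representation $\rho$. We use the following results.

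\begin{itemize}
\item[(K1)] \emph{Double limit theorem} \cite[Section 6]{Th2}. Let $\mu_k\to\mu$ and $\nu_k\to\nu$ be measured laminations, where $\mu$ and $\nu$ bind $\Sigma$. If $\rho_k$ are Kleinian and $\ell_{\rho_k}(\mu_k)+\ell_{\rho_k}(\nu_k)$ is bounded, then a subsequence of the $\rho_k$ converges, after conjugation, to a Kleinian representation.
\item[(K2)] \emph{Ending laminations.} Suppose $\rho_k\to\rho$ and $\mu_k\to\mu$, with $\mu$ minimal and filling, and $\ell_{\rho_k}(\mu_k)\to0$. Then $\mu$ is not realisable in $\rho$ \cite{Brock}, and so is the ending lamination of one of its two ends \cite{Bonahon,ThNotes}. A representation with two such ends is determined by its ending laminations, up to conjugation by an isometry \cite{BCM}.
\item[(K3)] \emph{Geometric limits} \cite{JM}. Let $\rho_k\to\rho$ be Kleinian, and let $\Gamma_k\supset\rho_k(\Pi)$ be discrete and torsion-free. Some neighbourhood of the identity contains no nontrivial element of any $\Gamma_k$. A subsequence of the $\Gamma_k$ converges geometrically to a discrete torsion-free group containing $\rho(\Pi)$.
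\item[(K4)] \emph{Covering theorem} \cite{Canary,ThNotes}. Suppose a doubly degenerate surface group $H$ lies in a discrete torsion-free group $G$. Then either $H$ has finite index in $G$, or $\HH/G$ has finite volume and has a finite cover that fibres over the circle with fibre group of finite index in $H$.
\item[(K5)] \emph{Compactness} \cite{Th1}. If $(X,P)$ is an acylindrical pared manifold, then the discrete faithful representations of $\pi_1X$ that are parabolic on $P$ form a compact set modulo conjugation.
\end{itemize}

The matrix $\varphi=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ acts on $\Sigma$ as a pseudo-Anosov map. It is also the monodromy of the figure eight knot complement, with fibre $(\R^2\setminus\Z^2)/\Z^2$. Both surfaces cover the orbifold obtained by dividing $\R^2\setminus\Z^2$ by $\Z^2$ and $-1$. Since $-1$ commutes with $\varphi$, Mostow rigidity extends the holonomy of the fibre to this orbifold. Restricting to $\Pi$ gives a Kleinian representation $\rho_\infty$, whose image we call $H$.

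The group $H$ is doubly degenerate, and its ending laminations are the two invariant laminations of $\varphi$. Its only parabolics are powers of loops around punctures. It preserves the tessellation of $\HH$ by regular ideal tetrahedra that lifts the monodromy triangulation of the figure eight knot complement (see \cite{Gueritaud}). We need two features of this action.

\begin{itemize}
\item[(H1)] The four vertices of each tetrahedron lie in distinct $H$-orbits. Indeed, they correspond to the corners of a parallelogram of area $1$ in $\Z^2$, which are distinct modulo $2$.
\item[(H2)] Any vertex can be placed at $\infty$ so that its neighbours form the lattice $\Z[\omega]$, where $\omega=e^{i\pi/3}$, and its stabiliser in $H$ is generated by $z\mapsto z+i\sqrt3$. Indeed, the square of a loop around a puncture of $\Sigma$ is a longitude of the figure eight knot, which has length $2\sqrt3$ in the unit lattice.
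\end{itemize}

\subsection{Tangles and diagrams}
A \emph{tangle} is a ball containing two properly embedded arcs. A \emph{shell} is $S^2\times[0,1]$ containing four arcs, each joining the two boundary spheres. We write $Y\circ T$ for the result of placing a tangle $T$ inside a shell $Y$, and $T+T'$ for the horizontal sum of tangles. A link \emph{contains} $T$ if it meets some ball in a pair homeomorphic to $T$. Mirror images of knots and tangles are not distinguished.

A tilde denotes the double cover branched over the link or arcs. A \emph{Conway sphere} meets a link $K$ in four points, and is \emph{essential} if it lifts to an incompressible torus in $\wt K$. Filling a boundary sphere with a rational tangle lifts to a Dehn filling, and every Dehn filling arises in this way. We call a tangle or shell \emph{rigid} if its cover has hyperbolic interior of finite volume. By Mostow rigidity, the self-homeomorphisms of a rigid shell induce only finitely many mapping classes on its punctured boundary spheres.

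A diagram is \emph{prime} if its underlying four-valent graph is $4$-edge-connected. Deleting a vertex from each of two such graphs and joining the loose ends gives another such graph.

\begin{itemize}
\item[(T1)] A prime alternating diagram with at least two crossings represents a prime non-split link, which is hyperbolic unless it is a $(2,j)$ torus link \cite{Menasco}. A prime alternating knot with crossing number $n$ has a prime, twist-reduced alternating diagram with $n$ crossings (see \cite{LP}).
\item[(T2)] If $K$ is a prime non-split link, then $\wt K$ is irreducible \cite{KT}.
\item[(T3)] A hyperbolic knot has a characteristic family of disjoint, non-parallel essential Conway spheres, unique up to isotopy. Every rigid tangle or shell with essential boundary is isotopic to one of the complementary pieces \cite{BS}. If the knot has $n$ crossings, there are $O(n)$ pieces, by Kneser--Haken finiteness in $\wt K$.
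\item[(T4)] In a prime, twist-reduced alternating diagram of a hyperbolic knot, crossing arcs in different twist regions are not homotopic in the knot complement \cite[Proposition 7.12]{LP}.
\end{itemize}

\section{Four tetrahedra that start an infinite sequence}\label{sec:seed}

A \emph{seed} in a decomposition of $\HH/\Gamma$ is a set of four distinct tetrahedra which, in some upper half-space coordinates, lift to
\begin{equation}\label{eq:seed}
[p,q-t,a],\qquad [p,a,q],\qquad [p,q,b],\qquad [q,p+t,b].
\end{equation}
Here we require that $z\mapsto z+t$ lies in $\Gamma$, and that $p,q,a,b,t$ are within $1/100$ of $0,\omega,1,\omega-1,i\sqrt3$ respectively. At these exact values the four triangles are equilateral.

\begin{lemma}\label{lem:seed}
If a geometric triangulation contains $d$ seeds, no two of which share a tetrahedron, then the geometric Pachner graph contains $\N^d$.
\end{lemma}

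\begin{proof}
Consider one seed. The first two tetrahedra in \eqref{eq:seed} lie over a quadrilateral with diagonal $pa$, and the last two over a quadrilateral with diagonal $qb$. In each case the three relevant dihedral angles are close to $2\pi/3$, so both 2-3 moves are geometric. After performing them, the triangulation contains the distinct tetrahedra
\[
A_j=[p,\,q+(j-1)t,\,q+jt],\qquad B_j=[p,\,q+jt,\,p+t]
\]
with $j=0$.

Suppose that it contains $A_j$ and $B_j$ for some $j\ge0$. Then $B_j$ and the translate of $A_j$ by $t$ lie over the parallelogram with vertices $p$, $q+jt$, $q+(j+1)t$, $p+t$. Their common face lies over the diagonal from $q+jt$ to $p+t$. The two angles opposite this diagonal both equal the angle between $t$ and $q-p+jt$. This angle is acute, because $\operatorname{Re}((q-p)/t)$ is close to $1/2$. The 2-3 move is therefore geometric, and it produces $A_{j+1}$ and $B_{j+1}$.

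We obtain an infinite sequence of geometric moves, all taking place in the union of the original four tetrahedra. Moves in different seeds commute. The number of moves made in each seed can be read from the number of tetrahedra in that union, so the resulting triangulations are all different. Different geometric triangulations are not isotopic, since an isotopy class has only one straightening.
\end{proof}

The next proposition finds a seed from information about one subgroup of $\Gamma$.

\begin{proposition}\label{prop:local}
Let $\alpha,\beta$ be non-peripheral essential simple closed curves on $\Sigma$, and let $L>0$. There is a number $k_0$ with the following property. Let $\HH/\Gamma$ be a hyperbolic link complement, and let $\rho\colon\Pi\to\Gamma$ be an injective homomorphism taking loops around punctures to meridians. Assume that
\begin{enumerate}
\item $\ell_\rho(\varphi^k\alpha)\le L$ and $\ell_\rho(\varphi^{-k}\beta)\le L$ for some $k\ge k_0$, and
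\item every element of $\Gamma$ that normalises a finite index subgroup of $\rho(\Pi)$ lies in $\rho(\Pi)$.
\end{enumerate}
Then the canonical decomposition contains a seed, whose lifts \eqref{eq:seed} have all their vertices fixed by meridians in $\rho(\Pi)$.
\end{proposition}

\begin{proof}
Otherwise there are counterexamples $\Gamma_k,\rho_k$ for a sequence $k\to\infty$. We pass to subsequences freely.

\emph{The algebraic limit.} Let $\lambda$ be the dilatation of $\varphi$. The weighted curves $\lambda^{-k}\varphi^k\alpha$ and $\lambda^{-k}\varphi^{-k}\beta$ converge to the two invariant laminations of $\varphi$, and their lengths in $\rho_k$ tend to $0$. By (K1) and (K2), we may conjugate by isometries so that $\rho_k\to\rho_\infty$.

\emph{The geometric limit.} By (K3), the groups $\Gamma_k$ converge geometrically to a group $G\supset H$. We claim that $G=H$.

If not, then in either case of (K4) some $g\in G\setminus H$ normalises a finite index subgroup $\rho_\infty(\Pi_0)$ of $H$. Let $\psi$ be the induced automorphism of $\Pi_0$, and choose $\gamma_k\in\Gamma_k$ with $\gamma_k\to g$. For each of finitely many generators $h$ of $\Pi_0$, the element
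\[
\gamma_k\,\rho_k(h)\,\gamma_k^{-1}\,\rho_k(\psi h)^{-1}\in\Gamma_k
\]
tends to the identity. By (K3) it equals the identity for large $k$. Thus $\gamma_k$ normalises $\rho_k(\Pi_0)$, and (2) gives $\gamma_k=\rho_k(h_k)$ for some $h_k\in\Pi$. Conjugation by $h_k$ induces $\psi$, so $g^{-1}\rho_\infty(h_k)$ centralises the non-elementary group $\rho_\infty(\Pi_0)$. Hence $g=\rho_\infty(h_k)\in H$, a contradiction.

Applying (K3) once more, we obtain the following.
\begin{itemize}
\item[$(*)$] If $\gamma_k\in\Gamma_k$ move a fixed point of $\HH$ a bounded distance, then along a subsequence $\gamma_k=\rho_k(h)$ for a single $h\in\Pi$.
\end{itemize}

\emph{The cells.} For a loop $m\in\Pi$ around a puncture, let $D_k(m)$ be the horoball on whose boundary $\rho_k(m)$ translates by $1$. Then $D_k(m)\to D_\infty(m)$. By (H2), the horoballs $D_\infty(m)$ all have the same size relative to the regular tessellation.

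Let $\Delta$ be a tetrahedron of the tessellation, with centre $o$ and with vertices fixed by loops $m_0,\dots,m_3$. The point $o$ is at the same distance $R$ from each $D_\infty(m_i)$. For some $\eta>0$, it is further than $R+\eta$ from every other $D_\infty(m)$. Let $\Delta_k$ be the tetrahedron spanned by the centres of the $D_k(m_i)$. For large $k$ there is a point $o_k$ equidistant from these four horoballs, and $o_k\to o$.

Suppose that for infinitely many $k$ some other horoball of $\Gamma_k$ lies within $R+\eta$ of $o_k$. Its meridian moves $o$ a bounded distance. By $(*)$, this meridian is $\rho_k(m)$ for a fixed $m\in\Pi$. Then $\rho_\infty(m)$ is parabolic, so $m$ is a power of a loop around a puncture. The exponent is $\pm1$, because that loop also maps to a meridian. The horoball is therefore $D_k(m)$, and $D_\infty(m)$ lies within $R+\eta$ of $o$. This forces $m=m_i^{\pm1}$ for some $i$, a contradiction. So $\Delta_k$ is a cell of the canonical decomposition for large $k$.

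\emph{The seed.} Take the coordinates of (H2), and consider the four regular tetrahedra \eqref{eq:seed} with $(p,q,a,b,t)=(0,\omega,1,\omega-1,i\sqrt3)$. Conjugating by elements tending to the identity, we may assume that the loop generating the stabiliser of $\infty$ in $H$ also fixes $\infty$ under $\rho_k$. The four corresponding cells $\Delta_k$ then have the form \eqref{eq:seed}, with parameters converging to these values.

It remains to show that they are inequivalent under $\Gamma_k$. An element taking one to another also takes the one point $o_k$ to the other. If this happened for infinitely many $k$, then by $(*)$ an element of $H$ would take one of the four regular tetrahedra to another. By (H1) it would fix $\infty$, so by (H2) it would be translation by a multiple of $i\sqrt3$. No two of the four triangles differ by such a translation. Thus the four cells form a seed for large $k$, which is the required contradiction.
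\end{proof}

\section{The tangle}\label{sec:tangle}

We describe tangles and shells by their underlying plane graphs, and always choose the crossings to alternate. Call a tangle \emph{diagonal} if its two arcs join opposite corners, as those of a single crossing do.

Start with the graph of the octahedron in $S^2\subset S^3$, and remove small balls around its six vertices. Doubling a regular ideal octahedron along its faces gives this space a hyperbolic structure with cone angle $\pi$ along the twelve edges. Its double branched cover is therefore a hyperbolic manifold with six cusps.

Call two opposite vertices the poles. Fill each of the four equatorial vertices with a twist region of $N$ crossings, where $N$ is even. Place it so that the strand from the north pole leaves along the equator to the east, and the strand arriving from the west leaves for the south pole. The result is a shell $Y$, whose inner boundary we take to be the south pole. Filling that boundary with a twist region of $N+1$ crossings gives a tangle $Z$. By Thurston's Dehn surgery theorem \cite{ThNotes}, we may fix $N$ so large that $Y$ and $Z$ are rigid. The shell $Y$ takes diagonal tangles to diagonal tangles, so $Z$ is diagonal.

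Let $W$ be the shell that adds one crossing between the two right-hand ends of a tangle, and then one between the two lower ends. It is a product, and it acts on the slopes of the four-punctured sphere by a product of the two elementary matrices, which is conjugate to $\varphi$. Since $\varphi^3\equiv1\pmod2$, the shell $W^3$ takes diagonal tangles to diagonal tangles. Define
\[
\sigma_k=Y\circ W^{6k}\circ Z,\qquad \tau_k=Y\circ(\sigma_k+\sigma_k+\sigma_k).
\]
Both are diagonal. Their graphs are assembled from octahedra and cycles with doubled edges. Hence substituting $\tau_k$ for a crossing of a prime knot diagram gives a prime knot diagram.

The pieces $Y$ and $Z$ will control the geometry at the two ends of $W^{6k}$. The following standard observation allows us to apply (K5) to them.

\begin{lemma}\label{lem:acyl}
Let $X$ be the exterior of the arcs in a rigid tangle or shell. The punctured boundary spheres are incompressible in $X$. Every incompressible annulus with boundary on them is parallel into one of them, or is parallel to the annulus around an arc.
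\end{lemma}

\begin{proof}
Let $V$ be the double branched cover, which is defined by the homomorphism $\pi_1X\to\Z/2$ sending every meridian to $1$. A curve enclosing one puncture has image $1$. A curve enclosing two punctures has image $0$, and lifts to two essential curves in $\partial V$. Neither kind of curve can bound a disc in $X$, since $\partial V$ is incompressible.

The boundary curves of an incompressible annulus $A$ are of the same kind. If each encloses two punctures, $A$ lifts to two disjoint annuli exchanged by the covering involution. Both are boundary parallel in $V$. Neither solid torus of parallelism contains the other, because they are exchanged by an involution. Neither contains the complement of the other, because $\pi_1V$ is not cyclic. So they are disjoint, and project to a parallelism of $A$ into a punctured sphere.

If each boundary curve encloses one puncture, $A$ caps off to a sphere meeting the arcs twice. Its preimage is a sphere bounding an invariant ball. The quotient of this ball meets the arcs in an unknotted arc, by the Smith conjecture, so $A$ is again boundary parallel.
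\end{proof}

The purpose of using several copies of $\sigma_k$ is to prevent the rest of the link from compressing their boundaries.

\begin{lemma}\label{lem:persist}
Let $\sigma=\sigma_k$, and let $K$ be a link with $\wt K$ irreducible.
\begin{enumerate}
\item If $K$ contains $\sigma+\sigma$, then the boundary of each summand is essential.
\item Any Conway sphere with a copy of $\sigma+\sigma$ on each side is essential.
\end{enumerate}
In particular, neither the unknot nor a two-bridge knot contains $\sigma+\sigma$.
\end{lemma}

\begin{proof}
(1) The manifold $\wt\sigma$ is a union of hyperbolic pieces, so it has incompressible boundary. The cover of $\sigma+\sigma$ consists of two copies of $\wt\sigma$ attached to $F\times S^1$, where $F$ is a pair of pants. Let $V$ be the remainder of $\wt K$. If $\partial V$ is incompressible in $V$, we are done. Otherwise $V$ is the connected sum of a solid torus and a closed manifold $Q$.

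If the meridian of this solid torus is not the $S^1$ fibre, then $(F\times S^1)\cup V$ is the connected sum of $Q$ and a Seifert fibred space over an annulus. Its boundary is incompressible, as required.

If the meridian is the fibre, then $\wt K=\wt J\mathbin{\#}\wt J\mathbin{\#}Q$, where $J$ is a standard closure of $\sigma$. The link $J$ has a connected alternating diagram, so the order of $H_1(\wt J)$ is the number of spanning trees of a Tait graph. A twist region inside $Z$ gives parallel edges in one Tait graph, so this number exceeds $1$. Thus $\wt J\ne S^3$, contradicting irreducibility.

The last assertion of the lemma follows, since $S^3$ and lens spaces contain no incompressible tori.

(2) Let $V$ and $V'$ be the covers of the two sides, and suppose that $\partial V$ compresses in $V$. Then $V$ is the connected sum of a solid torus and a closed manifold $Q$, and $\wt K$ is the connected sum of $Q$ and a Dehn filling of $V'$. That filling is the cover of a link containing $\sigma+\sigma$, so by (1) it is not $S^3$. Hence $Q=S^3$ and $V$ is a solid torus. But by (1), $V$ contains a torus that is incompressible in $\wt K$, which is impossible.
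\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tangle}]
Let $\HH/\Gamma$ be the complement of a hyperbolic link containing $\tau_k$, and consider one of the copies of $\sigma_k$ inside it. Its boundary is essential by (T2) and Lemma~\ref{lem:persist}. It is therefore incompressible in the link complement, since a compressing disc would lift. Together with Lemma~\ref{lem:acyl}, this shows that the exteriors of the pieces $Y$ and $Z$ of this $\sigma_k$ are $\pi_1$-injective.

These exteriors are irreducible. They are also atoroidal. Indeed, an incompressible torus in one of them would be boundary parallel in the link exterior. The region of parallelism would then contain an incompressible four-punctured sphere, whose fundamental group is not abelian. By Lemma~\ref{lem:acyl} and the annulus theorem, each exterior is thus an acylindrical pared manifold, with parabolic locus the annuli around the arcs.

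Fix a non-peripheral essential simple closed curve on $\partial Z$, and another on the inner boundary of $Y$. By (K5), their lengths in $\HH/\Gamma$ are at most a constant $L$ that depends \emph{neither on $k$ nor on the link}. Identify the middle sphere of $W^{6k}$ with $\Sigma$ so that these curves become $\varphi^{3k}\alpha$ and $\varphi^{-3k}\beta$, where $\alpha$ and $\beta$ do not depend on $k$. Inclusion gives an injective homomorphism $\rho\colon\Pi\to\Gamma$ taking loops around punctures to meridians. Now fix $k$ with $3k\ge k_0$, where $k_0$ is given by Proposition~\ref{prop:local}, and put $\tau=\tau_k$. Condition (1) of the proposition holds.

Suppose the link contains $d$ disjoint copies of $\tau$. Choose one $\sigma_k$ in each, with middle spheres $\Sigma_1,\dots,\Sigma_d$. We claim that no loxodromic element of $\Gamma$ preserves two different lifts of these spheres to $\HH$. Consider the tree dual to the lifts of the $\Sigma_i$ and of the boundaries of the chosen copies of $\sigma_k$. Such an element would fix the path between two edges of the tree. It would therefore fix an edge dual to some $\Sigma_i$, and also an adjacent edge. So it would preserve two boundary planes of a lift of the exterior of $Y$ or $Z$. This gives an essential singular annulus, contrary to acylindricity, and proves the claim.

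If $\gamma\in\Gamma$ normalises a finite index subgroup of $\rho(\Pi)$, that subgroup preserves both a lift of $\Sigma_i$ and its image under $\gamma$. The subgroup contains loxodromics, so the two lifts coincide and $\gamma\in\rho(\Pi)$. Thus condition (2) holds, and each $\Sigma_i$ provides a seed in the canonical decomposition.

Suppose two of these seeds shared a tetrahedron. The meridians fixing the vertices of a lift of that tetrahedron would then preserve lifts of two different spheres $\Sigma_i$. These meridians generate a group containing loxodromics, so the claim rules this out. By Theorem~\ref{thm:ge}, all $d$ seeds lie in one geometric triangulation, and Lemma~\ref{lem:seed} finishes the proof.
\end{proof}

\section{Proof of the main theorem}\label{sec:count}

It remains to show that almost every prime alternating knot contains linearly many copies of $\tau$. Let $m$ be the number of crossings in the diagram of $\tau$. Let $c_n$ be the number of knots having a prime alternating diagram with at most $n$ crossings that contains the diagram of $\tau$ and at least one other crossing. Then $c_n\le a_n$. Both sequences grow at most exponentially, since the number of connected four-valent plane graphs does. Below, $C$ denotes constants depending only on $\tau$.

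\begin{lemma}\label{lem:limit}
The limit $\kappa=\lim c_n^{1/n}$ exists.
\end{lemma}

\begin{proof}
Take knots $K_1$ and $K_2$ counted by $c_{n_1}$ and $c_{n_2}$. From the diagram of each, delete a crossing outside the copy of $\tau$. Attach the two resulting tangles to the two sides of $Y$. Neither tangle is diagonal, so after giving one of them a quarter turn if necessary, the result is a knot $K$. After mirroring pieces if necessary, its diagram is alternating, and $K$ is counted by $c_{n_1+n_2+m}$.

Both boundary spheres of $Y$ are essential by Lemma~\ref{lem:persist}(2). So $Y$ is one of the $O(n_1+n_2)$ pieces in (T3). Given the piece, there are boundedly many ways to identify its boundary with that of $Y$, and hence boundedly many possibilities for $(K_1,K_2)$. Therefore
\[
c_{n_1+n_2+m}\ \ge\ \frac{c_{n_1}c_{n_2}}{C(n_1+n_2)}.
\]
Fix a large $n$, and combine $j$ knots counted by $c_n$ along a balanced binary tree. There are $O(j/2^i)$ combinations involving between $2^i$ and $2^{i+1}$ of the knots, and each loses $O(i+\log n)$ in the logarithm. Summing over $i$ gives
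\[
\log c_{j(n+m)}\ \ge\ j\,(\log c_n-C\log n).
\]
Since the sequence $c$ is nondecreasing, $\liminf_{l} l^{-1}\log c_l$ is at least $(\log c_n-C\log n)/(n+m)$. This holds for every large $n$, so the limit exists.
\end{proof}

For each prime alternating knot, fix a prime, twist-reduced alternating diagram, and mark one crossing in each twist region. For $s\ge3$, let $\mathcal B(n,s)$ be the set of these knots that have at most $n$ crossings and do not contain $s$ disjoint copies of $\tau$. Given $K\in\mathcal B(n,s)$ and a set $S$ of $s$ marked crossings, let $K_S$ be obtained by substituting $\tau$ for each crossing in $S$. It is a hyperbolic knot counted by $c_{n+ms}$. The knot $K$ is hyperbolic too, since it has at least three twist regions.

\begin{lemma}\label{lem:decode}
Each knot type is equal to $K_S$ for at most $C^sn$ such pairs $(K,S)$.
\end{lemma}

\begin{proof}
Each inserted ball has essential boundary, by Lemma~\ref{lem:persist}(2). Consider any copy of $\tau$ in $K_S$ with essential boundary. By (T3) it is, up to isotopy, a union of characteristic pieces. Exactly seven of these have hyperbolic covers: the outermost $Y$, and one $Y$ and one $Z$ in each summand. Consequently no such copy lies properly inside another.

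Two balls with disjoint boundaries are disjoint, or nested, or each contains the complement of the other. The last case cannot occur for two such copies, because one of them would then contain an inserted ball properly. (Here we use $s\ge3$.) So these copies are pairwise disjoint. Those that were not inserted already lie in $K$, so there are fewer than $s$ of them. Hence the knot type of $K_S$ determines the inserted balls up to at most $4^s$ choices.

The outermost piece of each inserted ball is a copy of the rigid shell $Y$. So there are boundedly many ways to identify the boundary of the ball with $\partial\tau$. After making these choices, we can restore the crossings. This recovers $K$, together with the crossing arcs of $S$, up to homeomorphism.

Every self-homeomorphism of the complement of $K$ is isotopic to an isometry. There are $O(n)$ isometries, because the volume is $O(n)$ and the volumes of hyperbolic 3-orbifolds are bounded below. By (T4), the homotopy classes of its crossing arcs determine $S$. This leaves $O(n)$ possibilities for $S$.
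\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First we show that $\kappa>1$. The number of two-bridge knots grows exponentially \cite{ES}, and all but polynomially many have at least three twist regions. None contains $\tau$, by Lemma~\ref{lem:persist}. So Lemma~\ref{lem:decode} with $s=3$ shows that $c_n$ grows exponentially.

Next we discard the knots with few twist regions. A diagram with $u$ twist regions and at most $n$ crossings is determined by a four-valent plane graph with $u$ vertices, a direction at each vertex, and $u$ positive integers with sum at most $n$. There are at most $C^u\binom nu$ such choices. We may therefore fix $\varepsilon>0$ so that the number of knots with at most $n$ crossings and fewer than $\varepsilon n$ twist regions has exponential growth rate less than $\kappa$.

Now let $0<\delta<\varepsilon$ and $s=\lfloor\delta n\rfloor$. Let $b_n$ be the number of knots in $\mathcal B(n,s)$ with at least $\varepsilon n$ twist regions. For each of these knots, the number of choices of $S$ is at least $\binom{\lceil\varepsilon n\rceil}{s}\ge(\varepsilon/\delta)^s$. Lemma~\ref{lem:decode} gives
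\[
b_n\,(\varepsilon/\delta)^s\ \le\ C^s\,n\,c_{n+ms}.
\]
Taking $n$th roots and using Lemma~\ref{lem:limit}, we get
\[
\limsup b_n^{1/n}\ \le\ \kappa\left(\frac{C\kappa^m\delta}{\varepsilon}\right)^{\delta}.
\]
Fix $\delta$ so small that the right side is less than $\kappa$. Then $|\mathcal B(n,\lfloor\delta n\rfloor)|$ has exponential growth rate less than $\kappa$. On the other hand $a_n\ge c_n$, and $c_n^{1/n}\to\kappa$. So there is $r<1$ such that $|\mathcal B(n,\lfloor\delta n\rfloor)|\le r^na_n$ for all large $n$.

Every other prime alternating knot with at most $n$ crossings contains $\lfloor\delta n\rfloor$ disjoint copies of $\tau$. It is not a two-bridge knot, by Lemma~\ref{lem:persist}, so it is hyperbolic by (T1). Theorem~\ref{thm:tangle} applies to it and completes the proof.
\end{proof}

\section{Future work}

Our argument needs four distinct tetrahedra around one closed curve in the cusp. It does not apply to the canonical decomposition of the figure eight sister, which has only two, and the question raised in \cite{DD} about that manifold is not answered here.

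The geometry of the figure eight knot enters Proposition~\ref{prop:local} only through the local pattern of cells in the limit group $H$. Other limits should give other tangles, and an effective version of the proposition might make $\tau$ small enough to occur in the knot tables. A natural next step would be to remove the need for any particular tangle.

\begin{question}
Does every hyperbolic alternating knot of sufficiently large volume have infinitely many geometric triangulations?
\end{question}

\end{document}
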